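\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the large gap asymptotics \\ for the generating function of the sine process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charlier determined the asymptotics, constant term included, of the sine kernel determinant with $m$ piecewise constant parameters $s_1,\ldots,s_m\geq 0$, at most one of which vanishes. His proof consists of two Riemann--Hilbert analyses. We prove both of his theorems using only basic properties of orthogonal polynomials on the unit circle. A least squares estimate shows that distinct singularities of a Toeplitz symbol interact through an explicit Gaussian factor. This reduces the case of positive parameters to Cauchy's determinant, and the case of a vanishing parameter to the case of positive parameters. The error terms are $\bigO(1/r)$ and $\bigO(\log r/r)$ respectively, where $r$ is the scale of the intervals.
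\end{abstract}

\section{Introduction}
For $m\geq 1$, $\vec{s}=(s_1,\ldots,s_m)\in[0,+\infty)^m$ and $\vec{x}=(x_0,\ldots,x_m)$ with $x_0<\dots<x_m$, put
\begin{equation}\label{F}
F(\vec{x},\vec{s})=\det\bigg(1-\sum_{j=1}^m(1-s_j)\mathcal{K}|_{(x_{j-1},x_j)}\bigg),\qquad \mathcal{K}(x,y)=\frac{\sin(x-y)}{\pi(x-y)}.
\end{equation}
This is the joint generating function of the numbers of points of the sine process in the intervals $(x_{j-1},x_j)$. We are concerned with $F(r\vec{x},\vec{s})$ for large $r$.

\medskip The case $m=1$ is classical. For $s_1=0$, Dyson's formula
\begin{equation}\label{Dyson}
\log F\big((x,x+r),0\big)=-\frac{r^2}{8}-\frac14\log r+\frac13\log2+3\zeta'(-1)+\bigO(r^{-1}),\qquad r\to+\infty,
\end{equation}
where $\zeta'$ is the derivative of the Riemann zeta function, was predicted in \cite{Dyson} and established in \cite{Kra,Ehr,DIKZ}. For $s_1>0$ the asymptotics are due to Basor and Widom \cite{BW}, see also \cite{BB}. Whenever all the $s_j$ are positive, $F$ is a truncated Wiener--Hopf determinant whose symbol has jumps; see \cite{BSW,Koz} for such determinants.

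\medskip Charlier \cite{Ch} treated every $m$, with uniform error bounds, and allowed one of the $s_j$ to be zero. He derived a differential identity from a Lax pair, and evaluated it by two Deift--Zhou steepest descent analyses, with confluent hypergeometric and Bessel parametrices and their first correction terms. Riemann--Hilbert methods have since been applied to the confluent hypergeometric kernel with discontinuities \cite{XZZ}. Our purpose is to prove the two theorems of \cite{Ch} with none of these tools.

\subsection{Main results}
Set $s_0=s_{m+1}=1$ and, with $G$ denoting Barnes' function,
\[
u_j=\log\frac{s_j}{s_{j+1}}\quad\mbox{if }s_js_{j+1}>0,\qquad \cG(u)=\log\Big[G\Big(1+\frac{u}{2\pi i}\Big)G\Big(1-\frac{u}{2\pi i}\Big)\Big].
\]

\begin{theorem}\label{thm1}
Suppose that $s_1,\ldots,s_m>0$ and that $x_j-x_{j-1}\geq\delta>0$ for all $j$. For $r\geq1/\delta$,
\begin{equation}\label{asymp1}
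\log F(r\vec{x},\vec{s})=\frac r\pi\sum_{j=0}^m u_jx_j-\sum_{0\leq j<k\leq m}\frac{u_ju_k}{2\pi^2}\log\big(2r(x_k-x_j)\big)+\sum_{j=0}^m\cG(u_j)+\bigO\Big(\frac1{r\delta}\Big).
\end{equation}
The implied constant depends only on $m$ and on an upper bound for the $|u_j|$.
\end{theorem}

Since $u_0=-(u_1+\dots+u_m)$, the first two terms of \eqref{asymp1} add up to
\[
\sum_{j=1}^m\frac{u_j}{\pi}(x_j-x_0)r+\sum_{j=1}^m\frac{u_j^2}{2\pi^2}\log\big(2r(x_j-x_0)\big)+\sum_{1\leq j<k\leq m}\frac{u_ju_k}{2\pi^2}\log\frac{2r(x_j-x_0)(x_k-x_0)}{x_k-x_j}.
\]
Thus Theorem \ref{thm1} is \cite[Theorem 1.1]{Ch}, with the error $\bigO(\log r/r)$ replaced by $\bigO(1/r)$, as the numerical experiments in \cite{Ch} suggested.

\begin{theorem}\label{thm2}
Suppose that $s_p=0$ for some $p\in\{1,\ldots,m\}$ and that $s_j>0$ for $j\neq p$. For $j\in J=\{0,\ldots,m\}\setminus\{p-1,p\}$, let
\[
b_j=\sqrt{|x_j-x_p|},\qquad b_j'=\sqrt{|x_j-x_{p-1}|},\qquad e_j=\operatorname{sign}(j-p).
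\]
Then, as $r\to+\infty$,
\begin{multline}\label{asymp2}
\log\frac{F(r\vec{x},\vec{s})}{F((rx_{p-1},rx_p),0)}=\sum_{j\in J}\bigg[\frac{e_ju_j}{\pi}b_jb_j'r+\frac{u_j^2}{4\pi^2}\log\frac{4b_jb_j'|2x_j-x_p-x_{p-1}|r}{x_p-x_{p-1}}+\cG(u_j)\bigg]\\
+\sum_{\substack{j,k\in J\\ j<k}}\frac{u_ju_k}{2\pi^2}\log\frac{b_jb_k'+b_j'b_k}{|b_jb_k'-b_j'b_k|}+\bigO\Big(\frac{\log r}{r}\Big).
\end{multline}
The error is uniform when the $u_j$, $j\in J$, and $x_0,\ldots,x_m$ stay bounded and $x_j-x_{j-1}\geq\delta$ for all $j$ and a fixed $\delta>0$.
\end{theorem}

This is \cite[Theorem 1.2]{Ch}. Exactly as in \cite{Ch}, its fully explicit form is obtained by inserting \eqref{Dyson} for the denominator. The proofs of \eqref{asymp1} and \eqref{asymp2} do not use \eqref{Dyson}, nor any other known theorem on asymptotics of determinants.

\subsection{Background and method of proof}
The Barnes functions in \eqref{asymp1} and \eqref{asymp2} come from microscopic neighborhoods of the jumps. We never analyze what happens there, beyond a rough upper bound. The logarithm of the determinant is differentiated with respect to the strengths of \emph{two different} singularities, so that the local contributions drop out. The result is a covariance, for which an $L^2$ estimate on one orthogonal polynomial suffices. This gives a factorization, Proposition \ref{prop}, and symmetry does the rest. A single jump on the circle is a Cauchy determinant. A single jump next to a gap, taken together with its mirror image, is equivalent to a problem without a gap.

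\paragraph{Related work.} Proposition \ref{prop} is a quantitative localization theorem. The strategy of localizing and then evaluating pure singularities is classical: see Basor \cite{Basor} for localization, and Fisher and Hartwig \cite{FH} for the use of Cauchy's determinant. We need a version with an error bound, with singularities that approach each other, and with a varying factor $|q|^{-2}$ in the symbol. Without that factor, merging singularities are studied in \cite{CK,Fahs} by Riemann--Hilbert methods, in \cite{BD} by operator theory (up to bounded factors), and in \cite{CMNN} for all circular $\beta$-ensembles by probabilistic methods. Determinants with such a factor and smooth symbols are considered in \cite{Bot}.

Several ingredients are borrowed. Studying a Toeplitz determinant through linear statistics of the tilted ensemble goes back to Johansson \cite{Joh}. For the principle that fluctuations are governed by the orthogonal polynomials of degree close to $n$, see \cite{DK}. Estimating these polynomials by least squares is Szeg\H{o}'s method \cite{Sze,Simon}, and \eqref{trace} below is a relative of Khrushchev's formula \cite{Khr}. The passage from a gap to a Hankel determinant and back to the circle is modelled on Ehrhardt's proof of \eqref{Dyson} in \cite{Ehr}. It rests on Szeg\H{o}'s correspondence between the interval and the circle, which is also used in \cite{DIK}.

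\paragraph{Outline.} Section \ref{sec:model} introduces a class of Toeplitz determinants and states the factorization. The differential identity is derived in Section \ref{sec:diff}, and the matrix appearing in it is estimated in Section \ref{sec:analysis}. In Section \ref{sec:proof1} we prove the factorization and Theorem \ref{thm1}. Section \ref{sec:gap} transfers the case $s_p=0$ to the circle, and Section \ref{sec:proof2} proves Theorem \ref{thm2}. Two classical computations are reproduced in the appendix.

\section{Model Toeplitz determinant}\label{sec:model}
Let $\D$ be the open unit disk and $\T$ its boundary, with generic point $\zeta=e^{i\theta}$. We write $\int f$ for the integral over $\T$ against $d\theta/2\pi$. Norms, the inner product $(f,g)=\int f\bar g$ and the Fourier coefficients $\hat f(k)$ refer to this measure. For $z\in\D$, let $k_z(\zeta)=(1-\bar z\zeta)^{-1}$ be the reproducing kernel of the Hardy space $H^2$, and let
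\[
\cP[f](z)=\int f\,(k_z+\bar k_z-1)
\]
be the Poisson integral. We always write $t=1-|z|$, so that $|k_z|\leq1/t$. The Toeplitz determinant of a weight $W$ is given by Heine's formula
\begin{equation}\label{Heine}
D_n(W)=\det\big(\widehat W(j-k)\big)_{j,k=0}^{n-1}=\frac1{n!}\int_{\T^n}\prod_{j<k}|\xi_j-\xi_k|^2\prod_{j=1}^nW(\xi_j)\frac{|d\xi_j|}{2\pi}.
\end{equation}

Given $n\geq1$ and $n+1$ points $a_0,\ldots,a_n\in\D$, define
\[
q(z)=\prod_{k=0}^n(1-\bar a_kz),\qquad B(z)=\prod_{k=0}^n\frac{z-a_k}{1-\bar a_kz},\qquad R=\sum_{k=0}^n(1-|a_k|^2),\qquad Z(w)=\frac{D_n(w|q|^{-2})}{D_n(|q|^{-2})}.
\]
The large parameter is $R$. For Theorem \ref{thm1} all the $a_k$ will be $0$, so that $R=n+1$ and $Z=D_n$.

Fix constants $\ell,\Gamma,\eta>0$. We call $w$ \emph{admissible} if it is a positive multiple of $|S|^2$, where
\begin{equation}\label{admissible}
S(z)=\prod_j(1-\bar\zeta_jz)^{\gamma_j},\qquad \zeta_j\in\T,\quad 0\leq\Re\gamma_j\leq\tfrac12,\quad|\gamma_j|\leq\Gamma,\quad|\zeta_j-a_k|\geq\eta\ \mbox{ for all }j,k,
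\end{equation}
with principal branches and at most $\ell$ factors. The multiple is then $\exp\int\log w$. The $\zeta_j$ are called the singularities of $w$. In all statements about admissible weights, $R$ is assumed to be large enough, and this threshold and the implied constants depend only on $\ell,\Gamma,\eta$.

For $\gamma=u/(2\pi i)$ with $u$ real, we have
\begin{equation}\label{sawtooth}
\log|(1-e^{i\theta})^{\gamma}|^2=\frac{u}{2\pi}(\theta-\pi),\qquad0<\theta<2\pi.
\end{equation}
Hence a positive step function on $\T$, whose logarithm jumps by $-u_j$ at $\zeta_j$, is a multiple of $|S|^2$ with $\gamma_j=u_j/(2\pi i)$. Indeed the jumps agree, and the slopes cancel because $\sum u_j=0$.

For real $f,g$, put $\cC(f,g)=2\Re\sum_{k\geq1}k\hat f(k)\overline{\hat g(k)}$. For $\zeta_1\neq\zeta_2$, the Taylor series of the logarithm gives
\begin{equation}\label{pair}
\cC\big(\log|(1-\bar\zeta_1\zeta)^{\gamma_1}|^2,\ \log|(1-\bar\zeta_2\zeta)^{\gamma_2}|^2\big)=-2\Re\big[\bar\gamma_1\gamma_2\log(1-\zeta_1\bar\zeta_2)\big].
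\end{equation}

\begin{proposition}\label{prop}
Let $w_1,w_2$ be admissible, and suppose that every singularity of $w_1$ is at distance at least $d\geq1/R$ from every singularity of $w_2$. Then
\[
\log\frac{Z(w_1w_2)}{Z(w_1)Z(w_2)}=\cC(\log w_1,\log w_2)+\bigO\Big(\frac1{Rd}\Big).
\]
\end{proposition}
The proof is completed in Section \ref{sec:proof1}.

\section{Differential identity}\label{sec:diff}
Let $w$ be admissible and $W=w|q|^{-2}$. Let $\varphi_k$ be the orthonormal polynomials in $L^2(W)$, with positive leading coefficients. Write $\varphi=\varphi_n=\kappa z^n+\cdots$, and $P^*(z)=z^n\overline{P(1/\bar z)}$ for $\deg P\leq n$. We use the following standard facts \cite[Sections 1.5 and 2.2]{Simon}: $\kappa^2=D_n(W)/D_{n+1}(W)$; the polynomial $\varphi^*$ is orthogonal to $\zeta,\ldots,\zeta^n$; and
\begin{equation}\label{CD}
K_n(\zeta,\xi):=\sum_{k<n}\varphi_k(\zeta)\overline{\varphi_k(\xi)}=\frac{\varphi^*(\zeta)\overline{\varphi^*(\xi)}-\varphi(\zeta)\overline{\varphi(\xi)}}{1-\zeta\bar\xi}.
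\end{equation}

Once normalized, the integrand in \eqref{Heine} is the law of a determinantal process with kernel $K_n$ with respect to $W$. The covariance of $\sum f(\xi_j)$ and $\sum g(\xi_j)$, taken to be bilinear, is therefore
\begin{equation}\label{cov}
\Cov_w(f,g)=\frac12\iint\big(f(\zeta)-f(\xi)\big)\big(g(\zeta)-g(\xi)\big)|K_n(\zeta,\xi)|^2W(\zeta)W(\xi).
\end{equation}
Admissible weights are bounded, and their logarithms have finite moments of all orders. We may thus differentiate \eqref{Heine} under the integral sign, which gives, for $\lambda_1,\lambda_2\in[0,1]$,
\begin{equation}\label{diffid}
\partial_{\lambda_1}\partial_{\lambda_2}\log Z(w)=\Cov_w(\log w_1,\log w_2),\qquad w=w_1^{\lambda_1}w_2^{\lambda_2}.
\end{equation}
The test functions here are superpositions of the kernels $g_z(\zeta)=(\zeta-z)^{-1}$ along radii:
\begin{equation}\label{radial}
\log|(1-\bar\zeta_j\zeta)^{\gamma_j}|^2=-2\Re\Big[\bar\gamma_j\int_0^{\zeta_j}g_z(\zeta)\,dz\Big].
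\end{equation}
We express the covariances of the $g_z$ through the matrices
\[
M=\begin{pmatrix}|\varphi^*|^2&\varphi^*\bar\varphi\\ \varphi\overline{\varphi^*}&|\varphi|^2\end{pmatrix}W,\qquad E(z)=\int(M-I)\,\bar k_z=\sum_{l\geq0}\widehat{M}(l)z^l-I.
\]
Since $|\varphi^*|=|\varphi|$ on $\T$, we have $E_{11}=E_{22}$, and both vanish at $0$.

\begin{lemma}\label{lem:cov}
For distinct $z,z'\in\D$, with $\dagger$ denoting the conjugate transpose,
\begin{gather}
\Cov_w(g_z,\bar g_{z'})=\frac{\det\big(I+E(z)+E(z')^\dagger-E(0)\big)}{(1-z\bar z')^2},\qquad
\Cov_w(g_z,g_{z'})=-\det\frac{E(z)-E(z')}{z-z'},\label{covE}\\
|\tr E(z)|\leq4\,|E_{21}(z)|\,|E_{12}(z)-E_{12}(0)|.\label{trace}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{CD}, for any bounded function $A$,
\[
\frac12\iint A(\zeta)A(\xi)|\zeta-\xi|^2|K_n(\zeta,\xi)|^2W(\zeta)W(\xi)=\det\int AM.
\]
For the pair $(g_z,\bar g_{z'})$, the product of the two differences in \eqref{cov} is $|\zeta-\xi|^2A(\zeta)A(\xi)$ with $A=\bar k_zk_{z'}=(\bar k_z+k_{z'}-1)/(1-z\bar z')$. For the pair $(g_z,g_{z'})$, it is $-|\zeta-\xi|^2A(\zeta)A(\xi)$ with $A=\zeta g_zg_{z'}=(\bar k_z-\bar k_{z'})/(z-z')$. This proves \eqref{covE}.

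If $\deg P\leq n$, then $(P-P(z))g_z$ is a polynomial of degree less than $n$. Since $\bar k_z=\zeta g_z=1+zg_z$, orthogonality gives
\[
\int P\,\overline{\varphi^*}\,W\bar k_z=P(z)\int\overline{\varphi^*}\,W\bar k_z,\qquad\int P\bar\varphi W(\bar k_z-1)=P(z)\int\bar\varphi W(\bar k_z-1).
\]
Taking $P=\varphi^*$ and $P=\varphi$, we see that both columns of
\[
\begin{pmatrix}1+E_{11}(z)&E_{12}(z)-E_{12}(0)\\ E_{21}(z)&E_{22}(z)\end{pmatrix}
\]
are multiples of $(\varphi^*(z),\varphi(z))^T$, so its determinant is zero. Moreover $|1+E_{11}|\geq\frac12$, because $\Re k_z\geq\frac12$. This proves \eqref{trace}.
\end{proof}

\section{Asymptotic analysis of the orthogonal polynomials}\label{sec:analysis}
The goal of this section is the following estimate, in which $\Lambda(t)=\log\big(1+\frac1{Rt}\big)$.

\begin{proposition}\label{prop:E}
If $w$ is admissible, then
\begin{align}
D_{n+1}(W)/D_n(W)&=e^{\int\log w}\big(1+\bigO(1/R)\big),\label{ratio}\\
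E'(z)&=\bigO\big(1/(Rt^2)\big)&&\mbox{for }z\in\D,\label{Eprime}\\
E(z)&=\bigO(\Lambda(t))&&\mbox{for }z\mbox{ on each radius }[0,\zeta_j).\label{Eradial}
\end{align}
\end{proposition}

Multiplying $w$ by a constant does not change $M$, so we assume that $w=|S|^2$. Define
\[
V=\{SP/q:\deg P\leq n\}=S\,(H^2\ominus BH^2)\subset H^2,\qquad U=\bar\zeta BS/\bar S,\qquad Cf=U\bar f.
\]
Since $|U|=1$ on $\T$, the map $C$ is an antilinear isometry of $L^2$. It sends $SP/q$ to $SP^*/q$, so $CV=V$. With $h=S\varphi^*/q\in V$, we have $\|h\|_2=1$ and
\begin{equation}\label{Mh}
M_{11}=M_{22}=|h|^2,\qquad M_{12}=\overline{M_{21}}=\bar Uh^2.
\end{equation}
We will show that $h$ is close to $1$ and that $U$ oscillates.

\subsection{Polynomial approximation}
\begin{lemma}\label{lem:approx}
For every sufficiently large integer $L$, there is a polynomial $P$ of degree at most $L$ such that
\[
\|PS\|_\infty=\bigO(1),\qquad\|1-PS\|_1+\|1-PS\|_2^2=\bigO(1/L),\qquad\|P\|_\infty=\bigO(L^{2\ell}).
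\]
\end{lemma}
\begin{proof}
It suffices to treat $S=(1-z)^\gamma$. In general, one multiplies the polynomials of degree at most $L/\ell$ obtained for the individual factors.

Let $\alpha=1+\Re\gamma\in[1,\frac32]$ and $(1-z)^{-\gamma-1}=\sum c_kz^k$. The $i$-th backward differences of $(c_k)$ are the Taylor coefficients of $(1-z)^{i-\gamma-1}$, and so are $\bigO(k^{\alpha-1-i})$ for $0\leq i\leq3$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,+\infty)$, and set
\[
P(z)=(1-z)\sum_{k\geq0}\chi(k/L)c_kz^k.
\]
In $\D$ we have $P=\bigO(L^\alpha)$ and $PS=\bigO((L|1-z|)^\alpha)$. Furthermore
\[
1-PS=(1-z)^{\gamma-2}\cdot(1-z)^3\sum_{k\geq0}\big(1-\chi(k/L)\big)c_kz^k.
\]
The third differences of $(1-\chi(k/L))c_k$ vanish for $k\leq L/2$, and are $\bigO(k^{\alpha-4})$ by Leibniz' rule. Summing them gives $1-PS=\bigO((L|1-z|)^{\alpha-3})$. The two bounds together yield $1-PS=\bigO((1+L|1-z|)^{-3/2})$, and the lemma follows.
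\end{proof}

\begin{lemma}\label{lem:V}
For $z\in\D$,
\[
\dist(k_z,V)=\bigO\Big(\frac1{t\sqrt R}\Big),\qquad\Big|\int Uk_z\Big|+\Big|\int U\bar k_z\Big|=\bigO\Big(\frac1{Rt}\Big).
\]
\end{lemma}
\begin{proof}
The identity
\begin{equation}\label{Blaschke}
|1-\bar az|^2=|z-a|^2+(1-|a|^2)(1-|z|^2)
\end{equation}
shows that $|B|\leq e^{-R/6}$ on the circle $|z|=\frac12$. Hence $|\widehat B(k)|\leq2^ke^{-R/6}$. With $L=\lfloor R/20\rfloor$, we can therefore split the Taylor series of $B$ as
\[
B=B_0+z^{3L}B_1,\qquad\|B_0\|_\infty\leq e^{-L},\qquad B_1\in H^\infty,\quad\|B_1\|_\infty\leq2.
\]
Let $P$ be given by Lemma \ref{lem:approx}, and put $Q=\sum_{k<L}(\bar z\zeta)^k$. Since $\deg PQ<3L$, the nonnegative frequencies of $\bar BPQ$ are those of $\bar B_0PQ$. Thus the projection of $PQ$ onto $BH^2$ has norm at most $e^{-L}\|P\|_\infty/t$. As $S$ is bounded,
\[
\dist(k_z,V)\leq\|(1-PS)k_z\|_2+\|PS(k_z-Q)\|_2+\bigO(e^{-L}L^{2\ell}/t).
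\]
This proves the first estimate, because $\|k_z-Q\|_2\leq e^{-Lt}t^{-1/2}\leq L^{-1/2}t^{-1}$.

For the second, write
\[
U=\zeta^LA+\big[\bar\zeta B_0S\bar P+U(1-\overline{PS})\big],\qquad A=\zeta^{L-1}B_1S\cdot\zeta^L\bar P.
\]
The bracket has $L^1$ norm $\bigO(1/R)$, while $A\in H^\infty$ and $\|A\|_\infty=\bigO(1)$. It remains to note that $\int\zeta^LAk_z=0$, that $\int\zeta^LA\bar k_z=z^LA(z)$, and that $|z|^L\leq1/(Lt)$.
\end{proof}

\subsection{Global estimate}
For $f=SP/q\in V$ we have $(f,1)=P(0)=(f,\kappa h)$. So $\kappa h$ is the orthogonal projection of $1$ onto $V$. Write $\kappa h=1+\varepsilon$, with $\varepsilon\in H^2$ orthogonal to $V$. Lemma \ref{lem:V} at $z=0$ gives
\[
1-\kappa^2=\|\varepsilon\|_2^2=\bigO(1/R),
\]
which is \eqref{ratio}. Orthogonality gives $|(\varepsilon,f)|\leq\|\varepsilon\|_2\dist(f,V)$ for every $f\in L^2$. Since $\dist(Ck_z,V)=\dist(k_z,V)$, we deduce that
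\begin{equation}\label{linear}
\varepsilon(z)=(\varepsilon,k_z)=\bigO\Big(\frac1{Rt}\Big),\qquad(Ck_z,\varepsilon)=\bigO\Big(\frac1{Rt}\Big).
\end{equation}
Now take Poisson integrals in the identities
\[
\kappa^2|h|^2-1=2\Re\varepsilon+|\varepsilon|^2,\qquad\kappa^2\bar Uh^2=2\kappa\,\overline{Ch}-\bar U+\bar U\varepsilon^2.
\]
The terms quadratic in $\varepsilon$ contribute $\bigO(\|\varepsilon\|_2^2/t)$. Since $Ch\in H^2$,
\[
\cP[\kappa\,Ch](z)=\int U(1+\bar\varepsilon)\bar k_z=\int U\bar k_z+(Ck_z,\varepsilon).
\]
By \eqref{linear} and Lemma \ref{lem:V}, this quantity, $\cP[\varepsilon](z)$ and $\cP[U](z)$ are all $\bigO(1/(Rt))$. In view of \eqref{Mh}, we have shown that
\begin{equation}\label{Poisson}
\cP[M-I](z)=\bigO\Big(\frac1{Rt}\Big),\qquad z\in\D.
\end{equation}
Finally, $E'=\partial_z\cP[M-I]$. The gradient estimate for harmonic functions, on the disk of center $z$ and radius $t/2$, gives \eqref{Eprime}.

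\subsection{Local estimate}
For $t\leq1/R$ we need an additional bound.

\begin{lemma}\label{lem:local}
If $\zeta\in\T$ is within distance $\eta/2$ of a singularity, then $h(\zeta)=\bigO(1)$.
\end{lemma}
\begin{proof}
The disk $|z-\zeta|\leq1/R$ is at distance at least $\eta/4$ from the $a_k$ and from the zeros of $q$. Since $\Re\gamma_j\geq0$, the function
\[
\Psi(z)=\Big|\frac{\varphi^*(z)}{q(z)}\Big|\prod_j|z-\zeta_j|^{\Re\gamma_j}
\]
is subharmonic near this disk. At its points with $|z|\leq1$ we have
\[
\Psi(z)\asymp|h(z)|,\qquad\Psi(1/\bar z)\asymp\frac{|(Ch)(z)|}{|B(z)|},\qquad|B(z)|^{-2}\leq e^{32Rt/\eta^2}=\bigO(1),
\]
the last bound coming from \eqref{Blaschke}. Both $|h(z)|^2$ and $|(Ch)(z)|^2$ are at most $\cP[|h|^2](z)$, which is $\bigO(1/(Rt))$ here by \eqref{Poisson}. Therefore $\Psi(z)=\bigO\big((R\,|1-|z|^2|)^{-1/2}\big)$ in the whole disk, on both sides of $\T$. The sub-mean value inequality on the circle $z=\zeta(1+e^{i\phi}/R)$ gives
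\[
\Psi(\zeta)=\bigO\Big(\int_0^{2\pi}|2\cos\phi+1/R|^{-1/2}d\phi\Big)=\bigO(1).\qedhere
\]
\end{proof}

By Lemma \ref{lem:local} and $\|h\|_2=1$, the function $\cP[M-I]$ is $\bigO(1)$ within distance $\eta/4$ of each $\zeta_j$. The gradient estimate now gives $E'(z)=\bigO(1/t)$ for $z\in[0,\zeta_j)$ with $t\leq1/R$. Together with \eqref{Eprime}, this shows that $E'(z)=\bigO\big(\frac1{t(1+Rt)}\big)=\bigO(|\Lambda'(t)|)$ on the whole radius. Since $E(0)=\bigO(1/R)=\bigO(\Lambda(1))$ by \eqref{Poisson}, integration yields \eqref{Eradial}. Proposition \ref{prop:E} is proved.

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}
\subsection{Asymptotics for the covariance}
Let $\zeta_1,\zeta_2$ be singularities of an admissible weight $w$, with $|\zeta_1-\zeta_2|\geq d\geq1/R$. Let $z=(1-t)\zeta_1$ and $z'=(1-t')\zeta_2$, where $0<t,t'<1$. We claim that
\begin{equation}\label{covasymp}
\Big|\Cov_w(g_z,\bar g_{z'})-\frac1{(1-z\bar z')^2}\Big|+\big|\Cov_w(g_z,g_{z'})\big|=\bigO\Big(\frac{\Lambda(t)^2+\Lambda(t')^2}{(d+t+t')^2}\Big).
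\end{equation}
First, $|1-z\bar z'|\geq\max(t,t',d-t-t')\geq(d+t+t')/5$. For the first term of \eqref{covasymp}, use \eqref{covE} and $\det(I+X)=1+\tr X+\det X$, with $X=E(z)+E(z')^\dagger-E(0)$. Both $\tr X$ and $\det X$ are $\bigO(\Lambda(t)^2+\Lambda(t')^2)$, by \eqref{trace} and \eqref{Eradial}.

For the second term it is enough to show that
\[
\frac{E(z)-E(z')}{z-z'}=\bigO\Big(\frac{\Lambda(t)+\Lambda(t')}{|1-z\bar z'|}\Big).
\]
We may assume that $t\leq t'$. By \eqref{Blaschke}, $|1-z\bar z'|^2\leq|z-z'|^2+4tt'$. If $|z-z'|\geq t'/2$, then $|1-z\bar z'|\leq5|z-z'|$, and \eqref{Eradial} gives the bound. Otherwise $t'<2t$, so $|1-z\bar z'|\leq3t$ and $t\geq d/15\geq1/(15R)$. In that case \eqref{Eprime}, applied on the segment $[z,z']$, bounds the quotient by $\bigO(1/(Rt^2))=\bigO(\Lambda(t)/t)$. This proves \eqref{covasymp}.

\subsection{Integration of the differential identity}
\begin{proof}[Proof of Proposition \ref{prop}]
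The weights $w=w_1^{\lambda_1}w_2^{\lambda_2}$ are admissible, with $2\ell$ in place of $\ell$. Insert \eqref{radial} in \eqref{diffid}. Fubini's theorem applies because $\zeta\mapsto\int_0^{\zeta_j}|g_z(\zeta)||dz|$ has only a logarithmic singularity. A singularity $\zeta_1$ of $w_1$ and a singularity $\zeta_2$ of $w_2$, with exponents $\gamma_1$ and $\gamma_2$, contribute
\[
2\Re\int_0^{\zeta_1}\!\!\int_0^{\zeta_2}\Big[\bar\gamma_1\gamma_2\Cov_w(g_z,\bar g_{z'})\,d\bar z'+\bar\gamma_1\bar\gamma_2\Cov_w(g_z,g_{z'})\,dz'\Big]dz.
\]
The main term $(1-z\bar z')^{-2}$ in \eqref{covasymp} integrates to the right-hand side of \eqref{pair}. The error is at most a constant times
\[
\int_0^1\!\!\int_0^1\frac{\Lambda(t)^2}{(d+t+t')^2}\,dt'dt\leq\frac1{Rd}\int_0^\infty\log^2\Big(1+\frac1x\Big)dx.
\]
Hence $\partial_{\lambda_1}\partial_{\lambda_2}\log Z(w)=\cC(\log w_1,\log w_2)+\bigO(1/(Rd))$. Integrate over $[0,1]^2$ and use $Z(1)=1$.
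\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $r\geq1/\delta$, let $n$ be large, and take all $a_k=0$. Put $\zeta_j=e^{2irx_j/n}$. Let $v_n$ equal $s_j$ on the arc from $\zeta_{j-1}$ to $\zeta_j$, $1\leq j\leq m$, and $1$ elsewhere. By \eqref{sawtooth},
\[
v_n=e^{\int\log v_n}\prod_{j=0}^m\big|(1-\bar\zeta_j\zeta)^{u_j/(2\pi i)}\big|^2,\qquad n\int\log v_n=\frac r\pi\sum_{j=0}^mu_jx_j.
\]
Apply Proposition \ref{prop} $m$ times, with $R=n+1$, $\eta=1$ and $d=r\delta/n$. The individual factors are evaluated in Lemma \ref{lem:Cauchy}, and their interactions in \eqref{pair}. As $n\to\infty$, we obtain
\[
\log D_n(v_n)=\frac r\pi\sum_{j=0}^mu_jx_j+\sum_{j=0}^m\Big[\frac{u_j^2}{4\pi^2}\log n+\cG(u_j)\Big]-\sum_{j<k}\frac{u_ju_k}{2\pi^2}\log\frac{2r(x_k-x_j)}{n}+\bigO\Big(\frac1{r\delta}\Big)+o(1),
\]
with an implied constant independent of $n$. The coefficient of $\log n$ is $(\sum u_j)^2/(4\pi^2)=0$. By Lemma \ref{lem:limit}, $D_n(v_n)\to F(r\vec{x},\vec{s})$, and \eqref{asymp1} follows.
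\end{proof}

\section{Reduction to the circle for $s_p=0$}\label{sec:gap}
From now on the assumptions of Theorem \ref{thm2} are in force, and implied constants are uniform in the sense stated there. An auxiliary integer $N$ will tend to infinity with $r$ fixed. The symbol $o(1)$ refers to this limit, and implied constants do not depend on $N$.

\subsection{A Hankel determinant}
Normalize the gap to $(-1,1)$ by setting
\[
\rho=\frac{r(x_p-x_{p-1})}2,\qquad y_j=\frac{2x_j-x_p-x_{p-1}}{x_p-x_{p-1}}.
\]
By translation invariance, $F(r\vec{x},\vec{s})=F(\rho\vec{y},\vec{s})$. Let $v$ equal $s_j$ on $(y_{j-1},y_j)$ and $1$ outside $[y_0,y_m]$. For $j\in J$ and $\theta\in(-\pi,\pi]$, put
\[
\theta_j=\arccos(1/y_j),\qquad f_j(e^{i\theta})=\begin{cases}\mathbf 1_{|\theta|<\theta_j},&e_j=1,\\ \mathbf 1_{|\theta|<\theta_j}-1,&e_j=-1,\end{cases}\qquad f=\sum_{j\in J}u_jf_j.
\]
Then $v(1/\cos\theta)=e^{f}$ almost everywhere. The $\theta_j$ stay away from each other and from $0$, $\frac\pi2$ and $\pi$.

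Let $c=N/\rho$. By Lemma \ref{lem:limit}, $D_N\big(v(c\tan\frac\theta2)\big)\to F(r\vec{x},\vec{s})$. In Heine's formula for this determinant, change each variable $e^{i\theta}$ to $X=c^{-1}\cot\frac\theta2$. Up to a factor independent of $v$, the result is
\begin{equation}\label{interval}
\int_{[-1,1]^N}\prod_{j<k}(X_j-X_k)^2\prod_{j=1}^N\frac{v(1/X_j)\,dX_j}{(1+c^2X_j^2)^N},
\end{equation}
because $v$ vanishes on $(-1,1)$. We return to the circle by the substitution $X=\cos\theta$. Define $\sigma\in(0,1)$ by $c=2\sqrt\sigma/(1-\sigma)$, so that $1+c^2\cos^2\theta=|1+\sigma\zeta^2|^2/(1-\sigma)^2$. In the model of Section \ref{sec:model} we now choose
\[
n=2N-1,\qquad q(z)=(1+\sigma z^2)^N,\qquad a_k=\pm i\sqrt\sigma,\qquad R=2N(1-\sigma)=4\rho\sqrt\sigma=4\rho+o(1).
\]
Let $\omega=|\sin\theta|=\frac12|1-\zeta||1+\zeta|$. The weights $\omega$ and $e^{u_jf_j}$ are admissible with constants independent of $N$ and $r$, since their singularities $\pm1$ and $e^{\pm i\theta_j}$ stay away from the imaginary axis. By Heine's formula for Hankel determinants, \eqref{interval} is proportional to $\Delta(1)$, where
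\[
\Delta(\lambda)=\det\Big(\int(\cos\theta)^{j+k}\,\omega e^{\lambda f}|q|^{-2}\Big)_{j,k=0}^{N-1}.
\]
The same argument applies when all $u_j$ are zero, and therefore
\begin{equation}\label{Hankel}
\frac{F(r\vec{x},\vec{s})}{F((rx_{p-1},rx_p),0)}=\lim_{N\to\infty}\frac{\Delta(1)}{\Delta(0)}.
\end{equation}

\subsection{Comparison with the model determinant}
\begin{lemma}\label{lem:half}
We have
\[
\log\frac{\Delta(1)}{\Delta(0)}=\frac12\log\frac{Z(\omega e^f)}{Z(\omega)}+\frac14\sum_{j\in J}e_ju_j+\bigO\Big(\frac{\log R}R\Big).
\]
\end{lemma}
\begin{proof}
Fix $\lambda\in[0,1]$ and use the notation of Section \ref{sec:diff} for $w=\omega e^{\lambda f}$. The weight $W$ is even in $\theta$. Hence the $\varphi_k$ have real coefficients, and the flip $P\mapsto\zeta^{n-1}P(1/\zeta)$ is a unitary involution of the space of polynomials of degree less than $n$ in $L^2(W)$. Its fixed space has the basis $\zeta^{N-1}(\cos\theta)^k$, $0\leq k<N$, whose Gram determinant is $\Delta(\lambda)$.

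The logarithmic $\lambda$-derivative of a Gram determinant is the trace of multiplication by $f$, compressed to the corresponding subspace. The projection onto the fixed space is half the sum of the identity and the flip. Consequently
\begin{equation}\label{flip}
\partial_\lambda\log\Delta(\lambda)=\frac12\partial_\lambda\log Z(\omega e^{\lambda f})+\frac12\int f\tau,\qquad\tau=\zeta^{1-n}W\sum_{k<n}\varphi_k^2.
\end{equation}
We must show that $\int f_j\tau=e_j/2+\bigO(\log R/R)$.

Note that $M_{12}=\zeta^{-n}(\varphi^*)^2W$ and $M_{21}=\zeta^{-n}\varphi^2W$. So \eqref{CD} with $\xi=\bar\zeta$ reads
\begin{equation}\label{tau}
(\bar\zeta-\zeta)\tau=M_{12}-M_{21}.
\end{equation}
In particular $\tau$ is real. Its Fourier coefficients are real, so it is also even. The trace of the flip is $\hat\tau(0)$, and it equals $1$ because $n$ is odd. The flip in dimension $n+1$ has trace $0$, which says that $\int(\bar\zeta\tau+M_{21})=0$, that is, $\hat\tau(1)=-E_{21}(0)$. These two values and \eqref{tau} determine $T(z)=\sum_{l\geq0}\hat\tau(l)z^l$:
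\[
(1-z^2)T(z)=1+z\big(E_{12}(z)-E_{21}(z)-E_{12}(0)\big).
\]
On the radius $[0,e^{i\theta_j})$ the factor $1-z^2$ stays away from $0$. There, \eqref{Eradial} gives
\[
\frac{T(z)-1}z=\frac z{1-z^2}+\bigO(\Lambda(t)).
\]
Since $\int_0^1\Lambda(t)dt=\bigO(\log R/R)$, Parseval's formula yields
\begin{align*}
\int\mathbf 1_{|\theta|<\theta_j}\,\tau&=\frac{\theta_j}\pi+\frac2\pi\sum_{l\geq1}\hat\tau(l)\frac{\sin l\theta_j}l=\frac{\theta_j}\pi+\frac2\pi\Im\int_0^{e^{i\theta_j}}\frac{T(z)-1}z\,dz\\
&=\frac{\theta_j}\pi-\frac1\pi\Im\log(1-e^{2i\theta_j})+\bigO\Big(\frac{\log R}R\Big)=\frac12+\bigO\Big(\frac{\log R}R\Big).
\end{align*}
As $\int\tau=1$, this is the required estimate for both signs $e_j$. Now integrate \eqref{flip} over $\lambda\in[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}
\subsection{Separation of the singularities}
For $l\geq1$ we have $\hat f_j(l)=\sin(l\theta_j)/(\pi l)$, while $\log\omega=-\log2-\sum_{l\geq1}\cos(2l\theta)/l$. Summing the series that define $\cC$, we find
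\begin{equation}\label{pairings}
\cC(\log\omega,f_j)=\frac{\theta_j}\pi-\frac12=\int f_j-\frac{e_j}2,\qquad
\cC(\mathbf 1_{|\theta|<\phi},\mathbf 1_{|\theta|<\phi'})=\frac1{\pi^2}\log\bigg|\frac{\sin\frac{\phi+\phi'}2}{\sin\frac{\phi-\phi'}2}\bigg|
\end{equation}
for distinct $\phi,\phi'\in(0,\pi)$. Repeated use of Proposition \ref{prop}, with $d$ of order $1$, gives
\[
\log\frac{Z(\omega e^f)}{Z(\omega)}=\sum_{j\in J}\Big[\log Z(e^{u_jf_j})+u_j\,\cC(\log\omega,f_j)\Big]+\sum_{j<k}u_ju_k\,\cC(f_j,f_k)+\bigO(1/r).
\]
When this is inserted in Lemma \ref{lem:half}, the terms $e_ju_j$ cancel, and we are left with
\begin{equation}\label{separated}
\log\frac{\Delta(1)}{\Delta(0)}=\frac12\sum_{j\in J}\Big[\log Z(e^{u_jf_j})+u_j\int f_j\Big]+\frac12\sum_{j<k}u_ju_k\,\cC(f_j,f_k)+\bigO\Big(\frac{\log r}r\Big).
\end{equation}

\subsection{Evaluation of the individual factors}
Put $\nu_j=|\tan\theta_j|=(y_j^2-1)^{1/2}$. We claim that
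\begin{equation}\label{single}
\log Z(e^{u_jf_j})+u_j\int f_j=\frac{2e_ju_j}\pi\rho\nu_j+\frac{u_j^2}{2\pi^2}\log\big(4\rho\nu_j|y_j|\big)+2\cG(u_j)+\bigO(1/r)+o(1).
\end{equation}
Since $q$ is even, $Z$ is invariant under the rotation $\zeta\mapsto-\zeta$. This rotation replaces $(y_j,u_j)$ by $(-y_j,-u_j)$ in the function $u_jf_j$. We may therefore assume that $e_j=1$, that is, $\theta_j<\frac\pi2$.

Let $\tilde f_j(\zeta)=f_j(-\zeta)=1-\mathbf 1_{|\theta|<\pi-\theta_j}$. By \eqref{pairings}, $\cC(f_j,\tilde f_j)=-\pi^{-2}\log y_j$. Proposition \ref{prop} and the invariance of $Z$ give
\begin{equation}\label{mirror}
2\log Z(e^{u_jf_j})=\log Z\big(e^{u_j(f_j+\tilde f_j)}\big)+\frac{u_j^2}{\pi^2}\log y_j+\bigO(1/r).
\end{equation}
The symbol on the right is $\psi(\zeta^2)$, where $\psi$ equals $e^{u_j}$ on the arc $|\theta|<2\theta_j$ and $1$ elsewhere. For any weight $W$, separating even and odd indices shows that $D_{2N}(W(\zeta^2))=D_N(W)^2$. We pass from size $n=2N-1$ to size $2N$ by \eqref{ratio}, and obtain
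\begin{equation}\label{double}
\log Z\big(e^{u_j(f_j+\tilde f_j)}\big)+2u_j\int f_j=2\log\frac{D_N(\psi\,|1+\sigma\zeta|^{-2N})}{D_N(|1+\sigma\zeta|^{-2N})}+\bigO(1/r).
\end{equation}
The change of variables $\zeta\mapsto(\zeta+\sigma)/(1+\sigma\zeta)$ in \eqref{Heine} removes the factor $|1+\sigma\zeta|^{-2N}$, up to a constant. It multiplies $\tan\frac\theta2$ by $\frac{1-\sigma}{1+\sigma}=(1+c^2)^{-1/2}$. Hence the ratio in \eqref{double} is the $N\times N$ Toeplitz determinant whose symbol is $e^{u_j}$ on the arc
\[
|\theta|<2\arctan\frac{\nu_j}{\sqrt{1+c^2}}=\frac{2\rho\nu_j}N\big(1+o(1)\big),
\]
and $1$ elsewhere. By Lemma \ref{lem:limit} it converges to $F((-\rho\nu_j,\rho\nu_j),e^{u_j})$. By Theorem \ref{thm1}, the logarithm of this limit is
\[
\frac{2u_j}\pi\rho\nu_j+\frac{u_j^2}{2\pi^2}\log(4\rho\nu_j)+2\cG(u_j)+\bigO(1/r).
\]
Combined with \eqref{mirror} and \eqref{double}, this proves \eqref{single}.

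\medskip To conclude, we return to the original variables. We have $\rho\nu_j=rb_jb_j'$ and $\tan\frac{\theta_j}2=b_j/b_j'$, so that \eqref{pairings} becomes
\[
\cC(f_j,f_k)=\frac1{\pi^2}\log\frac{b_jb_k'+b_j'b_k}{|b_jb_k'-b_j'b_k|}.
\]
Substitute this and \eqref{single} in \eqref{separated}, and let $N\to\infty$. By \eqref{Hankel}, the result is \eqref{asymp2}. \qed

\appendix
\section{Two classical computations}
\subsection{The scaling limit}
\begin{lemma}\label{lem:limit}
Let $\vec{s}\in[0,+\infty)^m$ and $\vec{x}^{(n)}\to\vec{x}$. For $\theta\in(-\pi,\pi]$, let $v_n(e^{i\theta})=s_j$ if $x_{j-1}^{(n)}<n\theta/2<x_j^{(n)}$, and let $v_n=1$ elsewhere. Then $D_n(v_n)\to F(\vec{x},\vec{s})$.
\end{lemma}
\begin{proof}
Since $D_n(v_n)=\det(1+(v_n-1)\Pi_n)$, where $\Pi_n$ projects $L^2(\T)$ onto the polynomials of degree less than $n$, it has a Fredholm expansion. In the variable $X=n\theta/2$ this reads
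\[
D_n(v_n)=\sum_{k\geq0}\frac1{k!}\int_{(-n\pi/2,\,n\pi/2)^k}\det\bigg(\frac{\sin(X_j-X_l)}{\pi n\sin((X_j-X_l)/n)}\bigg)_{j,l=1}^k\prod_{j=1}^k\big(v_n(e^{2iX_j/n})-1\big)\,dX_j.
\]
The factors $v_n-1$ are bounded and supported in a fixed interval. The kernel converges to $\mathcal K$, and the $k\times k$ determinant lies in $[0,\pi^{-k}]$ by Hadamard's inequality. By dominated convergence, the series tends to the Fredholm expansion of \eqref{F}.
\end{proof}

\subsection{A single jump}
\begin{lemma}\label{lem:Cauchy}
For $u\in\mathbb R$ and $\beta=u/(2\pi i)$, as $n\to\infty$,
\[
\log D_n\big(|(1-\zeta)^\beta|^2\big)=\frac{u^2}{4\pi^2}\log n+\cG(u)+o(1).
\]
\end{lemma}
\begin{proof}
Assume that $u\neq0$. By \eqref{sawtooth}, the $k$-th Fourier coefficient of the symbol is $\frac{\sin\pi\beta}{\pi(\beta-k)}$. Cauchy's determinant formula and Euler's product for the sine give
\[
D_n=\Big(\frac{\sin\pi\beta}{\pi\beta}\Big)^n\prod_{k=1}^{n-1}\Big(1-\frac{\beta^2}{k^2}\Big)^{k-n}=\prod_{k\geq1}\Big(1-\frac{\beta^2}{k^2}\Big)^{\min(k,n)}.
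\]
The product over $k>n$ tends to $e^{-\beta^2}$. The Weierstrass product defining $G$ gives, with $\gamma_{\mathrm E}$ Euler's constant,
\[
G(1+\beta)G(1-\beta)=e^{-(1+\gamma_{\mathrm E})\beta^2}\prod_{k\geq1}\Big(1-\frac{\beta^2}{k^2}\Big)^ke^{\beta^2/k}.
\]
Hence the product over $k\leq n$ is $e^{\beta^2}n^{-\beta^2}G(1+\beta)G(1-\beta)(1+o(1))$.
\end{proof}

\end{document}
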